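\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Positivity of Milnor classes]{Positivity of Milnor classes and the Euler characteristic of singular complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positivity theorem for the Milnor class of a local complete intersection with arbitrary singularities. Suppose that the normal bundle, twisted by $\OO(-d)$, is globally generated on the singular locus. For $j\le d-2$, the $j$-dimensional component of the Milnor class is then $(-1)^j$ times an effective class. For $j\le d-3$ it is nonzero whenever the singular locus has dimension at least $j$. Both ranges are optimal. The proof expresses the Milnor class, in any codimension, through an effective characteristic cycle. As an application, we show that a singular complete intersection in projective space has the Euler characteristic of a smooth one of the same multidegree only if it is a quadric with a vertex of odd dimension.
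\end{abstract}

\maketitle

\section*{Introduction and statement of the main result}

Throughout the paper, $X$ is a connected complex projective manifold of dimension $n$, and $Z\subset X$ is a closed subscheme which is a local complete intersection of pure codimension $k\ge1$. We put $m=n-k$. We write $N$ for the normal bundle of $Z$ and $\Sigma$ for the singular locus of $Z$, with its reduced structure. The scheme $Z$ may be reducible or nonreduced. Its \emph{Milnor class} is
\begin{equation}\label{def}
\M(Z)=(-1)^m\Bigl(c(TX|_Z)\,c(N)^{-1}\cap[Z]-c_*(Z)\Bigr)\in A_*(Z),
\end{equation}
where $c_*(Z)$ is the Chern-Schwartz-MacPherson class. We denote by $\M_j(Z)$ the component of dimension $j$, and by $\mu(Z)$ the degree of $\M_0(Z)$. For hypersurfaces, $\mu(Z)$ is the generalized Milnor number of Parusi\'nski \cite{Pa1}. If $Z$ and $Z'$ are the zero schemes of two regular sections of one vector bundle and $Z'$ is smooth, then
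\begin{equation}\label{euler}
\mu(Z)=(-1)^m\bigl(\chi(Z')-\chi(Z)\bigr).
\end{equation}

\begin{example}\label{first}
When $\Sigma$ is finite, $\mu(Z)$ is the sum of the Milnor numbers of its points \cite{Su}, and so it is positive unless $Z$ is smooth. This fails already when $\Sigma$ is a line. The union of two planes in $\PP^3$ has Euler characteristic $4$, as does a smooth quadric, so $\mu=0$. The Segre variety $\PP^1\times\PP^2$ has a hyperplane section $\PP^2\cup(\PP^1\times\PP^1)$ of Euler characteristic $5$, and here $\mu=-1$.
\end{example}

Two questions arise. When do the components of the Milnor class have a definite sign? Which singular complete intersections have the Euler characteristic of a smooth one?

For an irreducible component $V$ of $\Sigma$, let $\mu_V$ be the Milnor number of the isolated singularity cut out on $Z$ by a general slice transverse to $V$. (If that singularity is a fat point, this is its length minus one.) We have $\mu_V\ge1$; see \cite{L}. Define integers $b_l=b_l(j,d)$ by
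\begin{equation}\label{b}
\sum_{l\ge0}b_l\,z^l=\frac1{(1+z)^{j+1}\bigl(1-(d-1)z\bigr)} .
\end{equation}
They are nonnegative for $d\ge j+2$ and positive for $d\ge j+3$ (Lemma \ref{polar}). We call a class \emph{effective} if it is represented by a cycle with nonnegative coefficients. Our main result answers the first question.

\begin{theorem}\label{main}
Let $A$ be a very ample line bundle on $\Sigma$, let $h=c_1(A)$, and suppose that $N|_\Sigma\otimes A^{-d}$ is globally generated. Then for $0\le j\le d-2$ the class
\begin{equation}\label{mainformula}
(-1)^j\M_j(Z)-\sum_V\mu_V\,b_{\dim V-j}\;h^{\dim V-j}\cap[V]
\end{equation}
is effective, where $V$ runs over the irreducible components of $\Sigma$ of dimension at least $j$. In particular, $(-1)^j\M_j(Z)$ is effective. If $j\le d-3$, it is nonzero if and only if $\dim\Sigma\ge j$.
\end{theorem}

Neither $d-2$ nor $d-3$ can be increased (Example \ref{sharp}). For $j=0$ and $d\ge2$ the theorem gives
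\begin{equation}\label{bound}
\mu(Z)\ \ge\ \sum_V\mu_V\,\deg_A V\ \frac{(d-1)^{\dim V+1}+(-1)^{\dim V}}{d}.
\end{equation}
Suppose, for instance, that $A$ is very ample on $X$ and that $E$ is a vector bundle with $E\otimes A^{-3}$ globally generated. Then the zero scheme of a regular section of $E$ is smooth if and only if its Euler characteristic is that of the zero scheme of a general section. In projective space we can also treat equations of degree two, which gives a complete answer to the second question.

\begin{theorem}\label{ci}
Let $Z\subset\PP^n$ be a singular complete intersection of dimension $m$ and multidegree $(d_1,\dots,d_k)$, with all $d_i\ge2$. Let $Z'$ be a smooth one of the same multidegree. Then
\[
(-1)^m\chi(Z)\le(-1)^m\chi(Z').
\]
Equality holds if and only if $k=1$, $d_1=2$ and $\dim\Sigma$ is odd.
\end{theorem}

The assumption $d_i\ge2$ is no restriction, since linear equations only change $n$.

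Many formulas for $\M(Z)$ are known. For a hypersurface with $L=\OO(Z)$, Parusi\'nski and Pragacz \cite{PP} proved that
\begin{equation}\label{PPformula}
\M(Z)=c(L|_Z)^{-1}\cap c_*(\gamma),\qquad \gamma(x)=(-1)^m\bigl(\chi(F_x)-1\bigr),
\end{equation}
where $F_x$ is the Milnor fibre at $x$. They also identified the projectivized characteristic cycle of $\gamma$ with the exceptional divisor of the blow-up of the Jacobian ideal, so this cycle is effective. For higher codimension see \cite{BLSS}, \cite{Sch1}, \cite{MSS} and \cite{CCMS}.

Less is known about signs. Parusi\'nski \cite{Pa2} expressed multiplicities of dual varieties through generalized Milnor numbers. For a hypersurface of $\PP^n$, the sign of $\mu(Z)$ can be deduced from Huh's log-concavity theorem \cite{H}, and Siersma and Tib\u ar \cite{ST} studied $\chi(Z)$ when $\dim\Sigma=1$. The closest earlier result is due to Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}. For complete intersections in a manifold with globally generated tangent bundle, they show that the components of $c(TX|_Z)^{-1}\cap\M(Z)$ are effective up to alternating signs. The factor $c(TX|_Z)^{-1}$ mixes the dimensions, so for $X=\PP^n$ their theorem does not give the sign of $\mu(Z)$. We know of no earlier result which gives this sign for complete intersections in $\PP^n$ with arbitrary singularities.

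We prove Theorem \ref{main} by showing that a formula of the shape \eqref{PPformula}, with an effective characteristic cycle, holds in every codimension. The role of $L$ is played by any globally generated line bundle on $\Sigma$ for which $N|_\Sigma\otimes L^{-1}$ is globally generated (Corollary \ref{structure}). We start from Sch\"urmann's expression \cite{Sch1} of $\M(Z)$ through vanishing cycles on $N$. These form a perverse sheaf which vanishes along the zero section. We pull this sheaf back to a sum of copies of $L$ and remove one summand at a time. The vanishing along the zero section keeps the sheaf perverse at every step, so all the steps contribute with the same sign. Treating the equations of a complete intersection one at a time goes back to the L\^e-Greuel formula, and was applied to Milnor classes in \cite{MSS}. Here the normal bundle need not split, and $Z$ need not have global equations.

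\section{Chern-Schwartz-MacPherson classes of effective constructible functions}

We begin with the known results which we use. All schemes are quasi-projective over $\C$. A constructible function on $Y$ has a unique expansion
\begin{equation}\label{expansion}
\alpha=\sum_W a_W\,(-1)^{\dim W}\Eu_W ,
\end{equation}
where $W$ runs over the irreducible closed subvarieties of $Y$ and $\Eu_W$ is the local Euler obstruction. The integer $a_W$ is the multiplicity of the conormal space of $W$ in the characteristic cycle of $\alpha$. We call it the \emph{multiplicity of $\alpha$ along $W$}, and we say that $\alpha$ is \emph{effective} if all $a_W\ge0$.

MacPherson's transformation $c_*$ takes values in $A_*(Y)$ and sends $\Eu_W$ to the Chern-Mather class $c_M(W)$. It commutes with proper push-forward and with restriction to open subsets (\cite{McP}, \cite{K1}). We write $c_*(Y)=c_*(\one_Y)$. For projective $Y$ this class has degree $\chi(Y)$.

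\smallskip
(A) \emph{Perverse sheaves} \cite[Chapter 5]{D}. The stalkwise Euler characteristic $\chi(\G)$ of a perverse sheaf $\G$ is effective. If $Y$ is a local complete intersection of pure dimension, then $\Q_Y[\dim Y]$ is perverse. The shifted vanishing cycle functor $\phi_t[-1]$ of a function $t$ preserves perversity.

\smallskip
(B) \emph{Smooth pull-back} \cite{Y}. For a smooth morphism $\rho$ one has $c_*(\rho^*\alpha)=c(T_\rho)\cap\rho^*c_*(\alpha)$.

\smallskip
(C) \emph{Specialization} (\cite{V1}, \cite{K2}, \cite{Sch1}). Let $i:D\to Y$ be a regular embedding with normal bundle $p:N_D\to D$ and Gysin map $i^!$. Let $\Sp\alpha$ be the function on $N_D$ given by the nearby cycles of $\alpha$ in the deformation to the normal bundle. Then
\begin{equation}\label{spec}
c_*(\Sp\alpha)=p^*i^!c_*(\alpha).
\end{equation}

Suppose that $D$ is a Cartier divisor, with normal line bundle $L$. Denote by $\psi_D\alpha$ the function of nearby cycles of $\alpha$ for a local equation of $D$, and put
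\[
\delta_D\alpha=\alpha|_D-\psi_D\alpha .
\]
By \cite{V2}, the function $\Sp\alpha$ equals $\alpha|_D$ on the zero section $o:D\to L$ and $p^*\psi_D\alpha$ elsewhere. Thus $\Sp\alpha=p^*\psi_D\alpha+o_*\delta_D\alpha$. By (B) and the self-intersection formula, \eqref{spec} becomes $i^!c_*(\alpha)=c(L)\cap c_*(\psi_D\alpha)+c_1(L)\cap c_*(\delta_D\alpha)$, that is,
\begin{equation}\label{divisor}
i^!c_*(\alpha)=c(L)\cap c_*(\alpha|_D)-c_*(\delta_D\alpha).
\end{equation}

\smallskip
(D) \emph{Vanishing cycles.} If $\alpha$ is effective, so is $\delta_D\alpha$. Indeed, let $f$ be a local equation of $D$, extended to a smooth ambient space. The projectivized characteristic cycle of $\delta_D\alpha$ is the part over $D$ of the exceptional divisor in the blow-up of the characteristic cycle of $\alpha$ along the graph of $df$. See \cite[Theorem 2.10]{Ma}, and \cite[Corollary 2.4]{PP} for a constant function on a manifold.

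\smallskip
(E) \emph{Transverse restriction} (\cite{Sch1}, \cite{Sch3}). Fix a Whitney stratification of $Y$ in which every $W$ with $a_W\ne0$ is a union of strata. Suppose that $D$, regularly embedded of codimension $r$, is locally the fibre over $0$ of a map to $\C^r$, and that $0$ is a regular value of this map on each stratum. Then $\Sp\alpha=p^*(\alpha|_D)$, and $\Eu_W|_D=\Eu_{W\cap D}$ for these $W$. Hence
\[
i^!c_*(\alpha)=c(N_D)\cap c_*(\alpha|_D),
\]
and $(-1)^r\alpha|_D$ is effective if $\alpha$ is.

\smallskip
We next recall the polar classes and Piene's formula \cite{Pi}. Let $Y$ be projective, embedded by a very ample line bundle $A$, and put $h=c_1(A)$. Let $W\subset Y$ be irreducible of dimension $w$, with Nash blow-up $\nu:\widetilde W\to W$ and Nash tangent bundle $\widetilde T$. The tangent spaces of the affine cone over $W$ extend to a subbundle of rank $w+1$ of a trivial bundle on $\widetilde W$. Its dual $P$ is globally generated, so the polar classes
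\[
[W_i]=\nu_*\bigl(c_{w-i}(P)\cap[\widetilde W]\bigr)\in A_i(W)
\]
are effective \cite[Example 12.1.7]{F}. We have $[W_w]=[W]$. If $W$ is not a linear space, then also $[W_{w-1}]\ne0$. Indeed, the Gauss map is then nonconstant, so a general hyperplane section of the Grassmannian pulls back to a nonempty divisor on the smooth part of $W$. The exact sequence $0\to\OO\to P^\vee\otimes\nu^*A\to\widetilde T\to0$ gives
\begin{equation}\label{piene}
(-1)^wc_M(W)=\sum_{i=0}^w(-1)^i(1+h)^{i+1}\cap[W_i].
\end{equation}

\begin{lemma}\label{polar}
For $\alpha$ as in \eqref{expansion} and $b_l=b_l(j,d)$, one has in $A_j(Y)$
\begin{equation}\label{polarformula}
(-1)^j\bigl(c(A^d)^{-1}\cap c_*(\alpha)\bigr)_j=\sum_Wa_W\sum_{i=j}^{\dim W}b_{i-j}\,h^{i-j}\cap[W_i].
\end{equation}
All the $b_l$ are nonnegative if $d\ge j+2$, and positive if $d\ge j+3$.
\end{lemma}

\begin{proof}
Put $l=i-j$. By \eqref{piene}, formula \eqref{polarformula} holds with $b_l$ replaced by the coefficient of $u^l$ in $(1-u)^{j+l+1}/(1-d\cdot u)$. Write this coefficient as a residue and substitute $u=z/(1+z)$. It becomes the coefficient of $z^l$ in \eqref{b}.

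The logarithm of the series \eqref{b} is
\[
\sum_{q\ge1}\bigl((d-1)^q+(-1)^q(j+1)\bigr)\frac{z^q}{q}.
\]
For $d\ge j+2$ its coefficients are nonnegative. For $d\ge j+3$ the coefficient of $z$ is moreover positive. Exponentiating, we get the last assertion.
\end{proof}

\section{Vanishing cycles on the normal bundle}

Let $p:F\to Y$ be a vector bundle of rank $r$, so that $p^*:A_*(Y)\to A_{*+r}(F)$ is an isomorphism. For a constructible function $\alpha$ on the total space of $F$, we set
\begin{equation}\label{cF}
c_F(\alpha)=(-1)^r\,c(F)^{-1}\cap(p^*)^{-1}c_*(\alpha)\in A_*(Y).
\end{equation}

Let $t:\X\to\C$ be the deformation of $X$ to the normal bundle of $Z$. Thus $t^{-1}(0)=N$ and $t^{-1}(\C^*)=X\times\C^*$. If $Z$ is given on an open set $U\subset X$ by $f=(f_1,\dots,f_k)$, then the part of $\X$ over $U$ is
\begin{equation}\label{local}
\{(y,w,t)\in U\times\C^k\times\C\ \mid\ f(y)=tw\}.
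\end{equation}
We put
\[
\Phi=\phi_t\Q_\X[n].
\]
This is a complex on $N$ with $\chi(\Phi)=(-1)^n(\Sp\one_X-\one_N)$. The next proposition collects the properties of $\Phi$ which we need. Part (ii) is due to Verdier \cite{V2} and part (iv) to Sch\"urmann \cite{Sch1}.

\begin{proposition}\label{Phi}
\leavevmode
\begin{enumerate}
\item[(i)] $\Phi$ is a perverse sheaf, supported in $N|_\Sigma$.
\item[(ii)] The restriction of $\Phi$ to the zero section is zero.
\item[(iii)] For an irreducible component $V$ of $\Sigma$, the generic value of $\chi(\Phi)$ on $N|_V$ is $(-1)^{k+\dim V}\mu_V$.
\item[(iv)] $\M(Z)$ is the image in $A_*(Z)$ of $c_{N|_\Sigma}(\chi(\Phi))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{local}, $\X$ is a local complete intersection of dimension $n+1$. So $\Phi$ is perverse by (A). Over a smooth point of $Z$ the map $f$ is a submersion. There $\X$ is smooth and $t$ is a submersion, so $\Phi$ vanishes.

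(ii) Let $x\in Z\cap U$ and $w\in\C^k$. We compute the Milnor fibre of $t$ at $(x,w,0)$ in a product of two closed balls of small radius $\varepsilon$. By \eqref{local}, it is
\begin{equation}\label{fibre}
\{y\in B_\varepsilon(x)\ \mid\ f(y)\in t\,B_\varepsilon(w)\},\qquad 0<|t|\ll\varepsilon .
\end{equation}
For $w=0$ this set deformation retracts onto $Z\cap B_\varepsilon(x)$, which is contractible.

(iii) Put $v=\dim V$. Choose a Whitney stratification of $\X$ in which $N$ is a union of strata. Embed $X$ in a projective space, and let $H$ be a general linear subspace of codimension $v$. By Bertini's theorem, the inverse image of $H$ in $\X$ is transverse to the strata. Vanishing cycles commute with restriction to such a slice \cite[Lemma 4.3.4]{Sch2}. So at a point $x\in V\cap H$ we may replace $B_\varepsilon(x)$ by $B_\varepsilon(x)\cap H$ in \eqref{fibre}.

The map $f|_{U\cap H}$ defines at $x$ an isolated complete intersection singularity of dimension $m-v$. Take $w$ outside the tangent cone of its discriminant. Then the ball $tB_\varepsilon(w)$ misses the discriminant, and our set is a fibre bundle over this ball. Its fibre is the Milnor fibre of the singularity, which has Euler characteristic $1+(-1)^{m-v}\mu_V$ (see \cite{L}). Hence
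\[
\chi(\Phi)(x,w)=(-1)^{n+m-v}\mu_V=(-1)^{k+v}\mu_V .
\]
For general $H$ and $w$, the point $(x,w)$ is a general point of $N|_V$.

(iv) By \eqref{spec} and (B),
\[
c_*(\Sp\one_X)=p^*\bigl(c(TX|_Z)\cap[Z]\bigr),\qquad c_*(\one_N)=p^*\bigl(c(N)\cap c_*(Z)\bigr).
\]
Subtracting, and using $(-1)^{n+k}=(-1)^m$, we obtain $c_N(\chi(\Phi))=\M(Z)$. By (i), this class is the push-forward of $c_{N|_\Sigma}(\chi(\Phi))$.
\end{proof}

\section{Perverse sheaves vanishing along the zero section}

In this section $Y$ is a projective scheme. We first record three rules for computing the classes \eqref{cF}.

\begin{lemma}\label{rules}
Let $\alpha$ be a constructible function on a vector bundle $F$ of rank $r$ over $Y$.
\begin{enumerate}
\item[(i)] If $\rho:E\to F$ is a surjection of vector bundles with kernel of rank $e$, then $c_E\bigl((-1)^e\rho^*\alpha\bigr)=c_F(\alpha)$.
\item[(ii)] If $F'\subset F$ is a subbundle and $L=F/F'$ has rank one, then
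\[
c_F(\alpha)=c_{F'}(-\alpha|_{F'})+c(L)^{-1}\cap c_{F'}(\delta_{F'}\alpha).
\]
\item[(iii)] If $F$ is globally generated and $\alpha$ is effective, then $c_F(\alpha)=c_*(\beta)$ for some effective constructible function $\beta$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from (B), because $T_\rho$ is the pull-back of $\ker\rho$ and $c(E)=c(F)\,c(\ker\rho)$.

(ii) Let $i:F'\to F$ be the inclusion, and let $p$, $p'$ be the projections of $F$, $F'$ to $Y$. Then $i^!p^*=p'^*$, and the normal bundle of the divisor $F'$ is $p'^*L$. Apply $(-1)^rc(F)^{-1}\cap(p'^*)^{-1}$ to \eqref{divisor}, and use $c(F)=c(F')\,c(L)$.

(iii) Stratify $F$ as in (E). In a local trivialization of $F$, the image of a section $\sigma$ is the fibre over $0$ of the map $(y,w)\mapsto w-\sigma(y)$. Since $F$ is globally generated, for each stratum $S$ the map
\[
S\times H^0(Y,F)\longrightarrow\C^r,\qquad \bigl((y,w),\sigma\bigr)\longmapsto w-\sigma(y)
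\]
is a submersion over the trivializing open set. Finitely many such open sets cover $Y$. By generic smoothness, the image of a general section $\sigma$ therefore satisfies the hypothesis of (E). Its normal bundle is $F$, and $\sigma^!=(p^*)^{-1}$. So $\beta=(-1)^r\sigma^*\alpha$ has the required properties.
\end{proof}

To iterate (ii), we need the function $-\alpha|_{F'}$ to be effective again. This is the point where we use sheaves rather than functions.

\begin{lemma}\label{restrict}
Let $L$ be a line bundle on $Y$ and let $r\ge1$. Let $\G$ be a perverse sheaf on $L\otimes\C^r$ whose restriction to the zero section is zero. Then for a general hyperplane $H\subset\C^r$ through the origin, $\G|_{L\otimes H}[-1]$ is a perverse sheaf.
\end{lemma}

\begin{proof}
The sheaf $\G$ has finitely many simple constituents. For each constituent which is not supported in the zero section, choose a point of its support outside the zero section. Each chosen point determines a line in $\C^r$. Take $H$ containing none of these lines. Then every constituent supported in $L\otimes H$ is supported in the zero section.

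Let $i$ be the inclusion of the Cartier divisor $L\otimes H$. By \cite[1.4.17.1 and 4.1.10]{BBD}, the complex $i^*\G$ has perverse cohomology only in degrees $-1$ and $0$, and $i_*{}^p\mathcal H^0(i^*\G)$ is a quotient of $\G$. If this quotient were nonzero, $\G$ would have a simple quotient supported in $L\otimes H$. By the choice of $H$, it would have the form $o_*\mathcal S$, where $o$ is the zero section. But
\[
\Hom(\G,o_*\mathcal S)=\Hom(o^*\G,\mathcal S)=0 .
\]
Hence $i^*\G[-1]$ is perverse.
\end{proof}

\begin{theorem}\label{abstract}
Let $F$ be a vector bundle and $L$ a line bundle on $Y$, such that $L$ and $F\otimes L^{-1}$ are globally generated. Let $\G$ be a perverse sheaf on $F$ whose restriction to the zero section is zero. Then there is an effective constructible function $\gamma$ on $Y$ such that
\[
c_F(\chi(\G))=c(L)^{-1}\cap c_*(\gamma).
\]
\end{theorem}

\begin{proof}
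Choose a surjection $\rho:L\otimes\C^r\to F$, and let $e$ be the rank of its kernel. The complex $\rho^*\G[e]$ is perverse and vanishes along the zero section. By Lemma \ref{rules}(i), we may therefore assume that $F=L\otimes\C^r$.

We use induction on $r$. If $r=0$, then $\G=0$. For $r\ge1$, take $F'=L\otimes H$ as in Lemma \ref{restrict}, and put $\G'=\G|_{F'}[-1]$. Lemma \ref{rules}(ii) gives
\[
c_F(\chi(\G))=c_{F'}(\chi(\G'))+c(L)^{-1}\cap c_{F'}\bigl(\delta_{F'}\chi(\G)\bigr).
\]
The perverse sheaf $\G'$ vanishes along the zero section. By induction, the first term is $c(L)^{-1}\cap c_*(\gamma')$ with $\gamma'$ effective. The function $\delta_{F'}\chi(\G)$ is effective by (A) and (D), and $F'$ is globally generated. By Lemma \ref{rules}(iii), the second term is $c(L)^{-1}\cap c_*(\beta)$ with $\beta$ effective. We take $\gamma=\gamma'+\beta$.
\end{proof}

\begin{corollary}\label{structure}
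Let $L$ be a line bundle on $\Sigma$ such that $L$ and $N|_\Sigma\otimes L^{-1}$ are globally generated. Then $\M(Z)$ is the image in $A_*(Z)$ of
\[
c(L)^{-1}\cap c_*(\gamma),
\]
where $\gamma$ is an effective constructible function on $\Sigma$ which has multiplicity $\mu_V$ along each irreducible component $V$ of $\Sigma$.
\end{corollary}

\begin{proof}
By Proposition \ref{Phi}(i) and (ii), Theorem \ref{abstract} applies to $\Phi$. It gives an effective $\gamma$ with
\begin{equation}\label{onSigma}
c_{N|_\Sigma}(\chi(\Phi))=c(L)^{-1}\cap c_*(\gamma)\quad\text{in }A_*(\Sigma).
\end{equation}
In view of Proposition \ref{Phi}(iv), it remains to find the multiplicity $a_V$ of $\gamma$ along $V$. Let $V^0\subset\Sigma$ be the complement of the other components, and put $v=\dim V$. Restrict \eqref{onSigma} to $V^0$ and take the component in $A_v(V^0)=\mathbb Z\,[V^0]$. On the right we get $(-1)^va_V$. On the left we get $(-1)^k$ times the generic value of $\chi(\Phi)$ on $N|_V$, which gives $(-1)^v\mu_V$ by Proposition \ref{Phi}(iii).
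\end{proof}

\section{Proof of Theorem \ref{main}}

Apply Corollary \ref{structure} with $L=A^d$, and let $a_W\ge0$ be the multiplicities of $\gamma$. By Lemma \ref{polar},
\begin{equation}\label{final}
(-1)^j\M_j(Z)=\sum_{W\subset\Sigma}a_W\sum_{i=j}^{\dim W}b_{i-j}\,h^{i-j}\cap[W_i].
\end{equation}
For $j\le d-2$ every term on the right is effective. The terms in which $W$ is a component of $\Sigma$ and $i=\dim W$ are those subtracted in \eqref{mainformula}. Hence \eqref{mainformula} is effective.

If $\dim\Sigma<j$, the sum \eqref{final} is empty. Suppose that $j\le d-3$ and that $\Sigma$ has a component $V$ of dimension at least $j$. Then $\mu_Vb_{\dim V-j}>0$, so $(-1)^j\M_j(Z)$ is represented by a nonzero cycle with nonnegative coefficients. Since $Z$ is projective, the class of such a cycle is nonzero. \qed

\smallskip
Inequality \eqref{bound} follows on taking degrees, because
\begin{equation}\label{bzero}
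b_l(0,d)=\frac{(d-1)^{l+1}+(-1)^l}{d}.
\end{equation}

\begin{example}\label{sharp}
Fix $j\ge0$ and $d\ge1$, and put $s=j+1$. Let $X$ be the projective completion of the bundle $\OO(d)\oplus\OO$ over $\PP^s$. Let $Z$ be the union of the closures of the two summands. These are smooth divisors which meet transversally along the zero section $\Sigma=\PP^s$, and $N|_\Sigma=\OO(d)$. Thus $N|_\Sigma\otimes A^{-d}$ is trivial for $A=\OO(1)$. The Milnor fibres along $\Sigma$ have Euler characteristic $0$, so \eqref{PPformula} gives
\[
\M(Z)=(-1)^s\frac{(1+h)^{s+1}}{1+dh}\cap[\Sigma],\qquad (-1)^j\M_j(Z)=(d-j-2)\,h\cap[\Sigma].
\]
For $j=d-1$ the last class is not effective. For $j=d-2$ it is zero, although $\dim\Sigma>j$. So both ranges in Theorem \ref{main} are optimal.
\end{example}

\begin{corollary}
Let $A$ be very ample on $X$, let $d\ge3$, and let $\Delta\subset|A^d|$ be the discriminant, that is, the variety of singular divisors. Then the local Euler obstruction of $\Delta$ is positive at every point of $\Delta$.
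\end{corollary}

\begin{proof}
The variety $\Delta$ is the dual of $X$ embedded by $A^d$. In this embedding $X$ contains no line, so $\Delta$ is a hypersurface. In that case Ernstr\"om's formula \cite{E} says that $\Eu_\Delta(Z)=\mu(Z)$ for every $Z\in\Delta$. Now apply \eqref{bound}.
\end{proof}

\begin{remark}
The proof uses actual sections of $N|_\Sigma\otimes A^{-d}$. For $k\ge2$, we do not know whether $\mu(Z)\ge0$ when $N|_\Sigma\otimes A^{-2}$ is only assumed to be nef.
\end{remark}

\section{Complete intersections in projective space}

In this section $Z\subset\PP^n$ is a complete intersection of dimension $m$, given by forms $f_1,\dots,f_k$ of degrees $d_i\ge2$. We take $A=\OO(1)$. Since $N=\bigoplus\OO_Z(d_i)$, Theorem \ref{main} applies with $d=2$.

\begin{lemma}\label{linear}
One has $\mu(Z)\ge0$. If $\mu(Z)=0$, then every irreducible component of $\Sigma$ is a linear space of odd dimension.
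\end{lemma}

\begin{proof}
By \eqref{bzero}, $b_l(0,2)$ is $1$ for even $l$ and $0$ for odd $l$. So \eqref{final} gives
\[
\mu(Z)=\sum_Wa_W\sum_{i\text{ even}}\deg[W_i].
\]
A component $V$ of $\Sigma$ has $a_V=\mu_V>0$. If $v=\dim V$ is even, then $[V_v]$ contributes a positive term. If $v$ is odd and $V$ is not linear, then $[V_{v-1}]$ does.
\end{proof}

To go further we compare $Z$ with the scheme obtained by omitting one equation. For an isolated singular point $x$ of a local complete intersection $Y$ of positive dimension, let $\mu'(Y,x)$ be the Milnor number of a general hyperplane section through $x$. This section is singular at $x$, so $\mu'(Y,x)\ge1$.

\begin{proposition}\label{step}
Let $Y\subset\PP^n$ be defined by all the equations of $Z$ but one, and let $e$ be the degree of the omitted equation. Let $G$ be a general hypersurface of degree $e$. Then
\[
\mu(Z)\ \ge\ \mu(Y\cap G)+\sum_x\mu'(Y,x),
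\]
where $x$ runs over the isolated singular points of $Y$ which lie on $Z$.
\end{proposition}

\begin{proof}
Put $L=\OO(e)$, $\alpha=(-1)^{m+1}\one_Y$ and $\beta=\delta_Z\alpha$. Both functions are effective, by (A) and (D). Cap \eqref{divisor} with $c(L)^{-1}$ and take degrees. We obtain
\[
\int_Yc_1(L)\,c(L)^{-1}\cap c_*(\alpha)=(-1)^{m+1}\chi(Z)-\int_Zc(L)^{-1}\cap c_*(\beta).
\]
The same identity holds for the divisor $Y\cap G$, with the same left-hand side. For that divisor the last term is zero by (E). Comparing the two identities and using \eqref{euler}, we find
\begin{equation}\label{difference}
\mu(Z)-\mu(Y\cap G)=\int_Zc(L)^{-1}\cap c_*(\beta).
\end{equation}
Since $e\ge2$ and $b_0=1$, Lemma \ref{polar} shows that the right-hand side is at least the sum of the multiplicities of $\beta$ along points.

Let $x\in Z$ be an isolated singular point of $Y$. The Euler obstruction of $Y$ at $x$ is the Euler characteristic of the complex link \cite{Du}, which is $1+(-1)^m\mu'(Y,x)$. So near $x$ we have
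\[
\alpha=(-1)^{m+1}\Eu_Y+\mu'(Y,x)\,\one_{\{x\}} .
\]
The operator $\delta_Z$ sends the first summand to an effective function, by (D), and it fixes $\one_{\{x\}}$. Hence the multiplicity of $\beta$ along $\{x\}$ is at least $\mu'(Y,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
The inequality follows from \eqref{euler} and Lemma \ref{linear}. It remains to decide when $\mu(Z)=0$.

Suppose first that $k=1$. If $d_1\ge3$, then $\mu(Z)>0$ by \eqref{bound}. If $d_1=2$, then $\Sigma$ is a linear space, say of dimension $s$. For even $s$ we have $\mu(Z)>0$ by Lemma \ref{linear}. Let $s$ be odd. The complement $Z\smallsetminus\Sigma$ is, as a set, a vector bundle over a smooth quadric $Q^{m-s-1}$, where $Q^{-1}=\varnothing$. We have $\chi(Q^l)=l+2$ for even $l$ and $\chi(Q^l)=l+1$ for odd $l$. Since $m-s-1$ and $m$ have the same parity,
\[
\chi(Z)=s+1+\chi(Q^{m-s-1})=\chi(Q^m),
\]
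and so $\mu(Z)=0$.

Suppose now that $k\ge2$. We must show that $\mu(Z)>0$. Choose $x\in\Sigma$, and let $\tilde x\in\C^{n+1}$ represent it. There is a nontrivial relation $\sum_i\lambda_i\,df_i(\tilde x)=0$. Renumber the equations so that $\lambda_1\ne0$, and $d_1\ge d_i$ whenever $\lambda_i\ne0$. Choose a linear form $\ell$ with $\ell(\tilde x)=1$, and replace $f_1$ by
\[
\sum_{\lambda_i\ne0}\lambda_i\,\ell^{\,d_1-d_i}f_i .
\]
This does not change $Z$, and the new $f_1$ satisfies $df_1(\tilde x)=0$. Hence the complete intersection $Y=\{f_1=\dots=f_{k-1}=0\}$ is singular at $x$. Let $G$ be a general hypersurface of degree $d_k$.

If $\Sing Y$ is finite, then Proposition \ref{step} and Lemma \ref{linear} give $\mu(Z)\ge\mu'(Y,x)>0$.

Otherwise, let $W$ be a component of $\Sing Y$ of maximal dimension, so that $\dim W\ge1$. By Bertini's theorem, $\Sing(Y\cap G)=(\Sing Y)\cap G$, and $W\cap G$ is a union of components of this set. If $\dim W=1$, these components are points. If $\dim W\ge2$, then $W\cap G$ is an irreducible variety of degree $d_k\deg W\ge2$. In both cases $\Sing(Y\cap G)$ has a component which is not a linear space of odd dimension. By Lemma \ref{linear} we have $\mu(Y\cap G)>0$, and Proposition \ref{step} gives $\mu(Z)>0$.
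\end{proof}

\end{document}
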